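\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Remark}{\it Remark}[section]
\newtheorem{Proposition}{\it Proposition}[section]
\newtheorem{Lemma}{\it Lemma}[section]
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{A Sorting Proof of the Separation Principle for the Gaussian Relay Channel with Energy Harvesting Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits throughput maximization for the orthogonal Gaussian relay channel with an energy-harvesting source and relay. For traffic with no delay constraint, Huang, Zhang, and Cui proved a separation principle: the source loses nothing by using its single-link optimal power profile, whatever energy the relay harvests. We give a short, self-contained proof of this principle, with or without a direct link and including uniqueness of the source profile. The proof shows that every feasible relay profile, once sorted into non-decreasing order, can be supported by the single-link source profile. It uses one summation by parts and no knowledge of the relay's optimal policy. We also prove the optimality of the relay's forward search and derive the exact condition under which a delay constraint reduces the throughput. Finally, two examples show that the accompanying claims for delay-constrained traffic need correction.
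\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{n} energy-harvesting (EH) transmitter cannot spend energy before collecting it, and a relay cannot forward data before receiving it. When an EH source communicates through an EH relay, these two restrictions couple the power allocations of the nodes. In particular, the source might hope to help the relay by sending less data in total but sending it earlier. The separation principle says that this never pays if the destination can wait.

For a single link with known energy arrivals, the optimal power profile was found in \cite{yang}. The separation principle for the Gaussian relay channel with a direct link was established in \cite[Proposition 5.1]{hzc}.\footnote{All numbering and all statements attributed to \cite{hzc} refer to the arXiv text revised in February 2012.} There, the authors first showed by a case-by-case perturbation that the optimal source profile is non-decreasing. They then showed, by a further case analysis and an induction, that any competing profile shrinks the feasible set of the relay. This argument was extended in \cite{arafa} to nodes with decoding costs. Without a direct link, the principle was obtained for general arrival curves in \cite{rezaee}, by comparing the optimal relay policies for two source policies.

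The shortest earlier argument known to us, and the closest to ours, is that of G\"und\"uz and Devillers \cite{gunduz}, for the continuous-time two-hop channel without a direct link. They observed that the single-link profile has delivered the most data possible at every instant at which its power increases. They then relaxed a competing data arrival curve to a staircase and compared the optimal relay schedules for the two curves. That comparison relies on the algorithm of \cite{yang} for joint data and energy arrivals, and on an adaptation of it whose details were omitted.

In this paper, we keep the first observation of \cite{gunduz} and replace the rest of the argument by sorting the relay powers. Neither node is assumed to behave optimally, so no perturbation argument, relay algorithm, or Lagrange multiplier is needed. Our contributions are the following.
\begin{enumerate}
\item For no-delay-constrained (NDC) traffic, we prove the separation principle, which we regard as the main theorem of \cite{hzc}, at full strength. The whole proof is in Section IV-A and relies on no outside result. We also justify the forward search for the relay, whose proof is omitted in \cite{hzc}.
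\item For delay-constrained (DC) traffic, we determine when the throughput is strictly below that of NDC traffic. This recovers \cite[Proposition 5.3]{hzc} when there is a direct link and corrects it when there is none. We also show that the other principal claim of \cite{hzc}, the optimality of its Algorithm I for DC traffic, is false as stated.
\end{enumerate}

Sections II and III recall the model and the optimization problems. Section IV solves the NDC case, Section V gives the two counterexamples, and Section VI closes the paper.

{\it Notation}: We write $\C(t)=\frac12\log_2(1+t)$. A profile is a vector $u=(u_1,\ldots,u_N)$ with non-negative entries, and $u^\uparrow$ is its rearrangement in non-decreasing order. An index $k$ is a \emph{corner} of a non-decreasing profile $u$ if $k=N$ or $u_k<u_{k+1}$.

\section{System Model}

We use the decode-and-forward model of \cite{hzc}, with $N$ source blocks of $B$ channel uses each. The source-relay and relay-destination gains are normalized to one, and the direct link has gain $h_0$, $0\le h_0<1$. For $i=1,\ldots,N$, the source harvests $E_S(i)\ge0$ and transmits with power $x_i$ in block $i$. The relay harvests $E_R(i+1)\ge0$ and transmits with power $y_i$ in block $i+1$. Batteries are unlimited, so the EH constraints are
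\begin{align}
\sum_{i=1}^k x_i&\le S_k:=\frac1B\sum_{i=1}^k E_S(i), \label{src}\\
\sum_{i=1}^k y_i&\le T_k:=\frac1B\sum_{i=1}^k E_R(i+1), \label{rel}
\end{align}
for $k=1,\ldots,N$. At source power $t$, the rate decodable at the relay exceeds that of the direct link by
\[
f(t)=\C(t)-\C(h_0t).
\]
The function $f$ is increasing and strictly concave on $[0,\infty)$, because its derivative
\[
f'(t)=\frac{1-h_0}{2\ln2\,(1+t)(1+h_0t)}
\]
is positive and strictly decreasing.

\section{Problem Formulation}

We keep the problem labels of \cite{hzc} and drop the constant factor $\frac1{2(N+1)}$ from the throughput.

\subsection{Delay-Constrained Case}

If each message must be forwarded in the next block, the problem is
\begin{align*}
(\text{P1})\quad\max_{x,y}~&\sum_{i=1}^N\min\{\C(x_i),\,\C(h_0x_i)+\C(y_i)\}\\
\text{s. t.}~&(\ref{src}),~(\ref{rel}).
\end{align*}

\subsection{No-Delay-Constrained Case}

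If the relay may store data, the problem is
\begin{align}
(\text{P2})\quad\max_{x,y}~&J(x,y):=\sum_{i=1}^N\big[\C(h_0x_i)+\C(y_i)\big]\nonumber\\
\text{s. t.}~&\sum_{i=1}^k\C(y_i)\le\sum_{i=1}^k f(x_i),~~k=1,\ldots,N, \label{data}\\
&(\ref{src}),~(\ref{rel}).\nonumber
\end{align}
We call (\ref{data}) the data constraints. The two-stage strategy first ignores the relay and solves, for any constant $0<h\le1$,
\[
(\text{P3})\quad\max_x~\sum_{i=1}^N\C(hx_i)\quad\text{s. t.}~(\ref{src}).
\]
With $p$ denoting the solution of Problem (P3), it then solves
\[
(\text{P4})\quad\max_y~\sum_{i=1}^N\C(y_i)\quad\text{s. t.}~(\ref{rel}),\text{ and }(\ref{data})\text{ with }x=p.
\]
All four feasible sets are non-empty and compact, so the maxima are attained.

\section{Optimal Solution for the NDC Case}

In this section, we first prove the separation principle. We then solve the relay's problem and compare the two types of traffic.

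\subsection{Optimal Source Power Allocation}

Define $p_1,\ldots,p_N$ in turn, taking $p_i$ to be the largest $c$ for which $(p_1,\ldots,p_{i-1},c,\ldots,c)$ satisfies (\ref{src}):
\[
p_i=\min_{i\le j\le N}\frac{S_j-\sum_{l<i}p_l}{j-i+1}.
\]
This is the forward search of \cite{yang} and \cite[Algorithm III]{hzc}. Each choice remains admissible at the next step, so $p$ is feasible and non-decreasing. Step $k$ makes some constraint $j\ge k$ tight, and if $j>k$, that constraint forces $p_{k+1}=p_k$. Hence
\begin{equation}\label{tight}
\sum_{i=1}^k p_i=S_k\quad\text{at every corner $k$ of $p$.}
\end{equation}

The following lemma is the observation used in \cite{gunduz}. Its proof is the classical one for majorization inequalities; see \cite{moa}.

\begin{Lemma}\label{lem}
Let $\phi$ be differentiable, increasing, and strictly concave on $[0,\infty)$. If $x$ satisfies (\ref{src}) and $n$ is a corner of $p$, then
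\[
\sum_{i=1}^n\phi(x_i)\le\sum_{i=1}^n\phi(p_i).
\]
For $n=N$, equality holds only if $x=p$.
\end{Lemma}
\begin{IEEEproof}
Put $\Delta_k=\sum_{i\le k}(x_i-p_i)$. The tangent inequality and summation by parts give
\begin{align*}
&\sum_{i=1}^n[\phi(x_i)-\phi(p_i)]\le\sum_{i=1}^n\phi'(p_i)(x_i-p_i)\\
&\qquad=\phi'(p_n)\Delta_n+\sum_{k=1}^{n-1}[\phi'(p_k)-\phi'(p_{k+1})]\Delta_k.
\end{align*}
The coefficient of each $\Delta_k$ is non-negative and vanishes unless $k$ is a corner. At a corner, $\Delta_k\le0$ by (\ref{src}) and (\ref{tight}). So the last line is at most zero. The tangent inequality is strict whenever $x_i\ne p_i$.
\end{IEEEproof}

Taking $\phi(t)=\C(ht)$ and $n=N$ shows that $p$ is the unique solution of Problem (P3). We can now prove the main result.

\begin{Proposition}[Separation principle]\label{sep}
If $(x,y)$ is feasible for Problem (P2), then so is $(p,y^\uparrow)$, and
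\begin{equation}\label{gain}
J(p,y^\uparrow)\ge J(x,y),
\end{equation}
with strict inequality if $h_0>0$ and $x\ne p$. Consequently, $p$ together with any solution of Problem (P4) is globally optimal for Problem (P2). For $h_0>0$, $p$ is the only optimal source profile.
\end{Proposition}
\begin{IEEEproof}
The first $k$ entries of $y^\uparrow$ are the $k$ smallest entries of $y$, so sorting cannot increase the left sides of (\ref{rel}) and (\ref{data}). Thus $(x,y^\uparrow)$ is feasible. To replace $x$ by $p$, we must show that
\[
G_k:=\sum_{i=1}^k\big[f(p_i)-\C(y_i^\uparrow)\big]\ge0\quad\text{for all }k.
\]
We have $G_0=0$. At every corner $n$ of $p$, (\ref{data}) and Lemma~\ref{lem} give
\[
\sum_{i=1}^n\C(y_i^\uparrow)\le\sum_{i=1}^n f(x_i)\le\sum_{i=1}^n f(p_i),
\]
that is, $G_n\ge0$. Let $m<n$ be consecutive points among $0$ and the corners of $p$. For $m<i\le n$, $p_i$ is constant and $y_i^\uparrow$ is non-decreasing, so the increments of $G$ are non-increasing. Hence $G$ is concave on $\{m,\ldots,n\}$. Being non-negative at both ends, it is non-negative throughout.

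Finally, sorting leaves $\sum_i\C(y_i)$ unchanged. For $h_0=0$, this gives (\ref{gain}) with equality. For $h_0>0$, (\ref{gain}) and its strict form follow from Lemma~\ref{lem} with $\phi(t)=\C(h_0t)$ and $n=N$.
\end{IEEEproof}

\begin{Remark}
Proposition~\ref{sep} contains \cite[Proposition 5.1]{hzc} and the uniqueness statement of \cite[Remark 5.1]{hzc}. The proof in \cite{hzc} makes the \emph{source} profile monotone. This takes work, because postponing source power can starve the relay. Postponing \emph{relay} power violates no constraint, which is why sorting is enough here.
\end{Remark}

\begin{Remark}
The only property of the relay's rate function that we used is that it is non-decreasing. The same proof therefore applies if that function is not concave, or if the relay is restricted to a fixed finite set of power levels containing zero.
\end{Remark}

\subsection{Optimal Relay Power Allocation}

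Define $q_1,\ldots,q_N$ in turn, taking $q_i$ to be the largest $c$ for which $(q_1,\ldots,q_{i-1},c,\ldots,c)$ is feasible for Problem (P4). This is the forward search of \cite[Algorithm IV]{hzc}, written in powers instead of rates. By the argument that gave (\ref{tight}), $q$ is feasible and non-decreasing, and at each corner $k$ of $q$, the $k$-th energy constraint or the $k$-th data constraint is tight.

\begin{Proposition}\label{relay}
The profile $q$ solves Problem (P4), and every other solution consumes strictly more energy.
\end{Proposition}
\begin{IEEEproof}
See Appendix~\ref{app_relay}.
\end{IEEEproof}

Thus $(p,q)$ solves Problem (P2). Both profiles are non-decreasing, which also proves \cite[Proposition 5.2]{hzc}.

\subsection{Throughput Comparison of the Two Cases}

\begin{Proposition}\label{comp}
The maximum of Problem (P1) is at most that of Problem (P2). Equality holds if and only if
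\begin{enumerate}
\item $\C(q_i)\le f(p_i)$ for all $i$, in the case $0<h_0<1$;
\item $\sum_{i\le k}q_i\le S_k$ for all $k$, in the case $h_0=0$.
\end{enumerate}
\end{Proposition}
\begin{IEEEproof}
See Appendix~\ref{app_comp}.
\end{IEEEproof}

\section{Numerical Examples}

In this section, we examine two statements of \cite{hzc} about the DC case. Neither is used above.

\subsection{The Case With Direct Link}

Take $N=3$, $B=2$, and $h_0=\frac12$, with source arrivals $(10,0,0)$ and relay arrivals $(0,0,1)$. The constraints reduce to $x_1+x_2+x_3\le5$, $y_1=y_2=0$, and $y_3\le\frac12$. It is optimal to take $y_3=\frac12$. For fixed $x_3=t$, the unique best choice of the other source powers is $x_1=x_2=\frac{5-t}2$. The objective of Problem (P1) is then $\frac12\log_2\Pi(t)$, where
\[
\Pi(t)=\frac{(9-t)^2}{16}\min\Big\{1+t,\ \frac34(2+t)\Big\}.
\]
The logarithmic derivative of $\Pi$ is $\frac1{1+t}-\frac2{9-t}>0$ on $(0,2)$, and $\frac1{2+t}-\frac2{9-t}<0$ on $(2,5)$. Hence the unique optimal source profile is $(\frac32,\frac32,2)$, with $\Pi(2)=\frac{147}{16}>9$.

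This profile rises by $\frac12$ while the source still has stored energy, whereas \cite[Proposition 4.2]{hzc} allows such a rise only by $\frac1{h_0}-1=1$. Accordingly, Algorithm I of \cite{hzc} misses the optimum. In the notation of that paper, it computes $\widetilde P_S^{1,0}=\frac53$, $k_0=2$, and $\widehat P_S^1=\frac43$. It rejects its Scenario III because the test $\frac43+1\le2$ fails, and it sets $x_1=x_2=\frac53$. Its objective is therefore at most $\frac12\log_2\Pi(\frac53)$, where $\Pi(\frac53)=\frac{242}{27}<9$.

The cause is that the two terms of the minimum are equal at the optimum. The objective is not differentiable there, and the optimality conditions in \cite{hzc} use the two one-sided derivatives but omit their convex combinations.

\subsection{The Case Without Direct Link}

Take $N=2$, $B=1$, and $h_0=0$, with source arrivals $(2,0)$ and relay arrivals $(0,2)$. Then $p=(1,1)$, and $q=(0,2)$ because $\C(2)<2\C(1)$. Since $\C(q_2)>f(p_2)$, \cite[Proposition 5.3]{hzc} predicts that NDC traffic achieves strictly more than DC traffic. However, $x=y=(0,2)$ is feasible for Problem (P1) and attains the NDC maximum $\C(2)$. The separate condition for $h_0=0$ in Proposition~\ref{comp} is therefore needed.

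\section{Concluding Remarks}

We have reduced the separation principle for the EH Gaussian relay channel to two facts. The single-link source profile delivers the most data at its corners, and a sorted relay profile that meets the data constraints at those corners meets all of them. The following questions are not settled here.
\begin{enumerate}
\item Sorting postpones the use of energy and data, and it treats all blocks as interchangeable. The argument therefore does not cover finite relay batteries, finite data buffers, or fading.
\item For DC traffic with a direct link, we have not given a replacement for Algorithm I of \cite{hzc}. Problem (P1) is convex and can be solved numerically, but an exact forward search must allow for the situation in Section V-A.
\end{enumerate}

\appendices

\section{Proof of Proposition \ref{relay}}\label{app_relay}

Let $y$ be feasible for Problem (P4), and put
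\[
D_k=\sum_{i=1}^k[\C(y_i)-\C(q_i)],\qquad w_i=\frac1{\C'(q_i)}.
\]
The weights $w_i$ are positive and non-decreasing, and $w_{k+1}=w_k$ unless $k$ is a corner of $q$. The tangent inequality reads $w_i[\C(y_i)-\C(q_i)]\le y_i-q_i$. Summing by parts gives
\begin{equation}\label{abel}
w_nD_n-\sum_{k=1}^{n-1}(w_{k+1}-w_k)D_k\le\sum_{i=1}^n(y_i-q_i).
\end{equation}

We show by induction that $D_n\le0$ at every corner $n$ of $q$. If the $n$-th data constraint is tight for $q$, this follows from the feasibility of $y$. Otherwise the $n$-th energy constraint is tight, so the right side of (\ref{abel}) is at most zero. The sum on the left involves only earlier corners, where $D_k\le0$. Hence $D_n\le0$. Taking $n=N$ shows that $q$ is optimal.

If $y$ is also optimal, then $D_N=0$, and the left side of (\ref{abel}) is non-negative for $n=N$. If $y\ne q$, the inequality is strict because $\C$ is strictly concave. Thus $\sum_i y_i>\sum_i q_i$.

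\section{Proof of Proposition \ref{comp}}\label{app_comp}

In Problem (P1), we may lower each $y_i$ until
\begin{equation}\label{block}
\C(y_i)\le f(x_i),\quad i=1,\ldots,N,
\end{equation}
without changing the objective. Under (\ref{block}), that objective equals $J(x,y)$ and (\ref{data}) holds. So the maximum of Problem (P1) is at most that of Problem (P2), with equality exactly when some solution of Problem (P2) satisfies (\ref{block}). Under the stated conditions, $(p,q)$ is such a solution for $h_0>0$, and $(q,q)$ is one for $h_0=0$.

Conversely, let $(x,y)$ be such a solution. Sorting both profiles preserves (\ref{src}), (\ref{rel}), (\ref{block}), and $J$, so we may assume that both are non-decreasing. By Proposition~\ref{sep}, $y$ solves Problem (P4). We claim that $y=q$. Since $N$ is a corner of $q$, there are two cases.

1) The $N$-th energy constraint is tight for $q$: Then $\sum_i y_i\le\sum_i q_i$, and $y=q$ by Proposition~\ref{relay}.

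2) The $N$-th data constraint is tight for $q$: Then
\[
\sum_{i=1}^N f(p_i)=\sum_{i=1}^N\C(q_i)=\sum_{i=1}^N\C(y_i)\le\sum_{i=1}^N f(x_i).
\]
Lemma~\ref{lem} gives $x=p$, and then (\ref{block}) gives $\C(y_i)=f(p_i)$ for all $i$. Suppose that $q_l=y_l$ for all $l<i$. The $i$-th data constraint gives $q_i\le y_i$. The profile $(y_1,\ldots,y_{i-1},y_i,\ldots,y_i)$ is entrywise at most $y$, hence feasible for Problem (P4), so $q_i\ge y_i$. By induction, $y=q$.

For $h_0>0$, Proposition~\ref{sep} gives $x=p$, so (\ref{block}) is the first stated condition. For $h_0=0$, (\ref{block}) says that $q_i\le x_i$ for all $i$, and (\ref{src}) gives the second.

\begin{thebibliography}{9}

\bibitem{yang}
J. Yang and S. Ulukus, ``Optimal packet scheduling in an energy harvesting communication system,'' \emph{IEEE Trans. Commun.}, vol.~60, no.~1, pp.~220--230, 2012.

\bibitem{hzc}
C. Huang, R. Zhang, and S. Cui, ``Throughput maximization for the Gaussian relay channel with energy harvesting constraints,'' arXiv:1109.0724, 2011, revised Feb. 2012.

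\bibitem{arafa}
A. Arafa and S. Ulukus, ``Optimal policies for wireless networks with energy harvesting transmitters and receivers: Effects of decoding costs,'' arXiv:1509.04698, 2015.

\bibitem{rezaee}
M. Rezaee, M. Mirmohseni, V. Aggarwal, and M. R. Aref, ``Optimal transmission policies for multi-hop energy harvesting systems,'' arXiv:1612.09496.

\bibitem{gunduz}
D. G\"und\"uz and B. Devillers, ``Two-hop communication with energy harvesting,'' in \emph{Proc. IEEE CAMSAP}, 2011; arXiv:1109.5484.

\bibitem{moa}
A. W. Marshall, I. Olkin, and B. C. Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed. New York: Springer, 2011.

\end{thebibliography}

\end{document}
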